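\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\e}{\epsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Heisenberg submanifolds with characteristic points]{Optimal bi-Lipschitz embeddings of Heisenberg submanifolds with characteristic points}
\author{Claude}
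\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact subset of a $C^{1,1}$ surface in the Heisenberg group bi-Lipschitz embeds into $\R^4$, with no assumption on the characteristic set. For $C^{1,1}$ curves, $\R^3$ suffices. The dimensions and the regularity are optimal. The local bi-Lipschitz constant is universal at every point of a $C^2$ surface, although not at the characteristic points of $C^{1,1}$ surfaces. Real algebraic surfaces, possibly singular or unbounded, embed into $\R^4$ with a constant that depends only on the degree. We also determine which $C^{1,1}$ submanifolds of the higher Heisenberg groups locally embed into a Euclidean space.
\end{abstract}

\subjclass[2020]{Primary 30L05; Secondary 53C17}
\keywords{Heisenberg group, bi-Lipschitz embedding, characteristic points, Grushin space}

\maketitle

\section{Introduction}

A map between metric spaces is \emph{$L$-bi-Lipschitz} if it changes every distance by a factor between $L^{-1}$ and $L$. We write $\Lip(X,Y)\in[1,\infty]$ for the infimum of those $L$ for which such a map from $X$ into $Y$ exists, and say that $X$ \emph{embeds} into $Y$ if $\Lip(X,Y)<\infty$.

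The Heisenberg group $\bH$, with its Kor\'anyi metric $d_K$, is doubling but embeds into no Euclidean space \cite{Pansu,Semmes}, nor into the Hilbert space $\ell_2$ \cite{CK,LN}. Chousionis, Li, Vellis and Zimmerman \cite{CLVZ} asked which subsets of $\bH$, and especially which submanifolds, do embed. Their main result \cite[Theorem 1.3]{CLVZ} states that every point of a $C^{1,1}$ curve, and every non-characteristic point of a $C^{1,1}$ surface, has a neighborhood that embeds into $\R^4$ with a universal constant. Here a point of a surface is \emph{characteristic} if the tangent plane at that point is horizontal. Near a non-characteristic point, a $C^1$ surface is in fact bi-Lipschitz equivalent to a piece of a vertical plane, by the work of Cole and Pauls \cite{CP} and of Bigolin and Vittone \cite{BV}; see \cite{DFO} for parametrizations of big pieces of rougher surfaces.

At characteristic points only special cases seem to be known. It is shown in \cite{CLVZ} that planes, Euclidean and Kor\'anyi spheres and, locally, surfaces of revolution embed into $\R^4$, that the saddle $z=\frac12xy$ embeds into $\R^{19}$, and that a polyhedral surface with $n$ triangles embeds into $\R^{5n-1}$.

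Our first theorem removes the restriction on characteristic points, makes the embeddings global, and lowers the dimension for curves. Throughout the paper, subsets of a Heisenberg group carry the metric $d_K$, manifolds are embedded and have no boundary, and their regularity is meant in the Euclidean sense.

\begin{thm}\label{thm:main}
Let $E$ be a compact subset of a $C^{1,1}$ manifold $M\subset\bH$.
\begin{enumerate}
\item If $M$ is a $1$-manifold, then $\Lip(E,\R^3)<\infty$.
\item If $M$ is a $2$-manifold, then $\Lip(E,\R^4)<\infty$.
\end{enumerate}
\end{thm}

Neither dimension can be lowered: by Theorem \ref{thm:higher} below, no $C^{1,1}$ surface embeds into $\R^3$ and no non-horizontal $C^{1,1}$ curve embeds into $\R^2$. Compactness is needed because a smooth curve can pass through all of $\Z^3$, as noted in \cite{CLVZ}.

The constant in Theorem \ref{thm:main} depends on $E$. With slightly more regularity, the universal local constant of \cite{CLVZ} is available at all points.

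\begin{thm}\label{thm:C2}
There is a universal constant $L$ such that every point of every $C^2$ $2$-manifold $M\subset\bH$, characteristic or not, has a neighborhood $U\subset M$ with $\Lip(U,\R^4)\le L$.
\end{thm}

The same method applies to singular and unbounded surfaces.

\begin{thm}\label{thm:alg}
For every $d\ge1$ there is a constant $L(d)$ such that $\Lip(\{P=0\},\R^4)\le L(d)$ for every nonzero polynomial $P$ on $\bH=\R^3$ of degree at most $d$.
\end{thm}

The case $d=1$ is \cite[Theorem 1.1(2)]{CLVZ}. Theorem \ref{thm:alg} shows that the saddle, all finite polyhedral $2$-complexes, and indeed all semialgebraic sets with empty interior embed into $\R^4$.

The next result says that the $C^{1,1}$ hypothesis of Theorem \ref{thm:main} cannot be replaced by any weaker modulus of continuity, in particular not by $C^{1,\alpha}$ with $\alpha<1$, and that Theorem \ref{thm:C2} is false for $C^{1,1}$ surfaces.

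\begin{thm}\label{thm:sharp}
Let $L\geq1$, and let $\sigma:(0,\infty)\to(0,\infty)$ be nondecreasing with $\sigma(t)/t\to\infty$ as $t\to0$. There are $F,\tilde F\in C^1(\R^2)$, vanishing at $0$ and smooth elsewhere, with the following properties.
\begin{enumerate}
\item $|\nabla F(w)-\nabla F(w')|\le\sigma(|w-w'|)$ for all $w\ne w'$, and $\Lip(U,\ell_2)=\infty$ for every neighborhood $U$ of $0$ in the surface $z=F(x,y)$.
\item $\tilde F\in C^{1,1}$, and $\Lip(U,\ell_2)>L$ for every neighborhood $U$ of $0$ in the surface $z=\tilde F(x,y)$.
\end{enumerate}
Both statements also hold for graphs of functions of one variable in the plane $y=0$, with $\R^3$ in place of $\ell_2$.
\end{thm}

Theorem \ref{thm:main} is a special case of a result on submanifolds of any dimension in the Heisenberg group $\bH^n$. Let $\theta$ denote the contact form of $\bH^n$.

\begin{thm}\label{thm:higher}
Let $M\subset\bH^n$ be a $C^{1,1}$ $k$-manifold.
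\begin{enumerate}
\item Suppose that $\theta\wedge d\theta$ vanishes on every tangent space of $M$. If $N\ge k+2$ and $M$ is $C^{1,1}$ diffeomorphic to a $C^{1,1}$ submanifold of $\R^N$, then every compact subset of $M$ embeds into $\R^N$. In particular, $M$ locally embeds into $\R^{k+2}$.
\item If $\theta$ does not vanish on $T_pM$, then no neighborhood of $p$ in $M$ embeds into $\R^{k+1}$.
\item If $\theta\wedge d\theta$ does not vanish on $T_pM$, then no neighborhood of $p$ in $M$ embeds into $\ell_2$.
\end{enumerate}
\end{thm}

We comment on the method. The usual way to combine local embeddings, due to Assouad \cite{Assouad} and adapted to Whitney decompositions by Seo \cite{Seo}, is to color the pieces and to spend new coordinates on each color. The saddle is treated in a similar way in \cite{CLVZ}. To keep the dimension fixed, we place the submanifold inside $\R^N$ equipped with a singular length metric, in the spirit of Semmes \cite{Semmes}. We then remove the singularity one color at a time by bi-Lipschitz \emph{homeomorphisms} of $\R^N$, which can be composed. The local model is a Grushin space, whose bi-Lipschitz parametrization goes back to Wu \cite{Wu,Wu2}; see also Romney and Vellis \cite{RV}. The main step is to parametrize Grushin metrics with an arbitrary Lipschitz weight, which may vanish, by a map that depends on the weight in a local and Lipschitz way.

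Section \ref{sec:prelim} fixes notation and contains two elementary lemmas. In Section \ref{sec:grushin} we develop the tool just described. We use it in Section \ref{sec:C11} to prove Theorem \ref{thm:main} and the first part of Theorem \ref{thm:higher}, and in Section \ref{sec:uniform} to prove Theorems \ref{thm:C2} and \ref{thm:alg}. The negative results are proved in Section \ref{sec:non}.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. The permitted dependence of $C$ is stated in each section or shown by a subscript. We agree that $0/0=0\cdot\infty=0$ and that $a/0=\infty$ for $a>0$. The open unit ball of $\R^N$ is $\bB$. A \emph{path} is an absolutely continuous map from a compact interval into Euclidean space.

\subsection{Heisenberg groups}
The group $\bH^n$ is the set of points $(w,z)=(x,y,z)\in\R^n\times\R^n\times\R$ with the product
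\[(x,y,z)(x',y',z')=\big(x+x',y+y',z+z'+\tfrac12(x\cdot y'-x'\cdot y)\big),\]
and $\bH=\bH^1$. The contact form is $\theta=dz+\frac12(y\cdot dx-x\cdot dy)$, and vectors in its kernel are \emph{horizontal}. We put $\|(w,z)\|=(|w|^4+16z^2)^{1/4}$ and $d_K(p,q)=\|p^{-1}q\|$. This metric is left invariant and is multiplied by $\lambda$ under the dilation $\delta_\lambda(w,z)=(\lambda w,\lambda^2z)$. Any two points $p,q$ are joined by a horizontal path with $\int|dw|\lesssim d_K(p,q)$. The last coordinate of $p^{-1}q$ equals $\theta_p(q-p)$. Therefore, on each bounded set,
\begin{equation}\label{eq:dK}
d_K(p,q)\simeq|p-q|+|\theta_p(q-p)|^{1/2},
\end{equation}
with constants depending on the set.

On $\bH$ we use the left invariant fields $X_1=\partial_x-\frac y2\partial_z$ and $X_2=\partial_y+\frac x2\partial_z$, which satisfy $[X_1,X_2]=\partial_z$, and we write $\nabla_Hf=(X_1f,X_2f)$. Rotations about the $z$-axis preserve $d_K$ and $\theta$.

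\subsection{Singular length metrics}
Let $\fm:\R^N\times\R^N\to[0,\infty]$ be a Borel function with $\fm(x,tV)=|t|\fm(x,V)$. The $\fm$-length of a path $c$ is $\ell_\fm(c)=\int\fm(c,c')$, and $d_\fm(x,y)$ is the infimum of the $\fm$-lengths of the paths from $x$ to $y$. We call $\fm$ a \emph{gauge} if $\fm(x,V)/|V|$ is bounded away from zero locally in $x$, and $d_\fm$ is a finite metric inducing the usual topology. A function $\fm$ as above that lies between positive multiples of two gauges is a gauge.

Inequalities between gauges are understood along paths. Thus $\fm'\le L\fm$ on a set $Y$ if, for every path $c$, we have $\fm'(c,c')\le L\fm(c,c')$ almost everywhere on $c^{-1}(Y)$. Likewise, if $\phi$ is a Euclidean bi-Lipschitz map from an open subset of $\R^N$ into $\R^N$, then $\phi^*\fm'\simeq\fm$ means that $\fm'(\phi\circ c,(\phi\circ c)')\simeq\fm(c,c')$ almost everywhere, for every path $c$ in the domain of $\phi$. In that case $\phi$ is locally bi-Lipschitz from $d_\fm$ to $d_{\fm'}$ with the same constants, since $\phi$ is open and almost minimizing paths between nearby points stay near those points.

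\begin{lem}\label{lem:glue}
Let $\fm,\fm'$ be gauges, let $U\subset\R^N$ be open and let $F:\R^N\to\R^N$ be continuous. Suppose that $F$ is locally $L$-Lipschitz from $d_\fm$ to $d_{\fm'}$ on $U$, and that $F=\id$ and $\fm'\le L\fm$ on $\R^N\setminus U$. Then $F$ is $L$-Lipschitz from $d_\fm$ to $d_{\fm'}$.
\end{lem}

\begin{proof}
Let $c:[0,1]\to\R^N$ have finite $\fm$-length. We must show that $d_{\fm'}(F(c(0)),F(c(1)))\le L\ell_\fm(c)$. If $c((0,1))\subset U$, this follows by subdivision and continuity. It therefore suffices to treat the case $c(0),c(1)\notin U$. Fix $\e>0$. For each component $J$ of $c^{-1}(U)$, the map $F$ fixes the endpoints of $c|_{\bar J}$. By the first case, they are joined by a path $c_J$, defined on $\bar J$, with $\ell_{\fm'}(c_J)\le L\ell_\fm(c|_J)+\e|J|$. These lengths are summable. Hence the paths $c_J$ lie in a common compact set and their Euclidean lengths are summable too. Thus $c+\sum_J(c_J-c)\mathbf 1_J$ converges in $W^{1,1}$ to a path from $c(0)$ to $c(1)$, whose derivative equals $c'$ almost everywhere off $c^{-1}(U)$. Its $\fm'$-length is at most $L\ell_\fm(c)+\e$.
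\end{proof}

We also need a well-known extension principle.

\begin{lem}\label{lem:isotopy}
Let $Y\subset\R^N$ and let $\phi_t:Y\to\R^N$, $t\in[0,1]$, be bi-Lipschitz maps that depend continuously on $t$ in the Lipschitz seminorm. If $\phi_0$ is the inclusion, then $\phi_1$ extends to a bi-Lipschitz homeomorphism of $\R^N$.
\end{lem}

\begin{proof}
By compactness, the maps $\phi_t$ are uniformly bi-Lipschitz. For a fine partition $(t_i)$ of $[0,1]$, the map $\phi_{t_{i+1}}\circ\phi_{t_i}^{-1}-\id$ is therefore $\frac12$-Lipschitz on $\phi_{t_i}(Y)$. By Kirszbraun's theorem it has a $\frac12$-Lipschitz extension $\eta_i$ to $\R^N$. Compose the bi-Lipschitz homeomorphisms $\id+\eta_i$.
\end{proof}

\section{Grushin-type metrics}\label{sec:grushin}

Fix $l\ge0$ and $m\ge2$, put $N=l+1+m$, and write points of $\R^N$ as $(u,v,\xi)\in\R^l\times\R\times\R^m$. In this section constants may depend on $N$. For a bounded continuous function $a\ge0$ define
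\[\fn_a=|du|+|dv|+|d\xi|+a\,\frac{|dv|}{|\xi|}\qquad\text{and}\qquad d_a=d_{\fn_a}.\]
Moving a distance $|x-y|^{1/2}$ away from $\{\xi=0\}$ before changing $v$, we see that $|x-y|\le d_a(x,y)\lesssim_{\|a\|_\infty}|x-y|+|x-y|^{1/2}$. So $\fn_a$ is a gauge. The symbols $\fn_0,\fn_1,d_1$ refer to constant weights.

We treat the weight $a=1$ in \S\ref{sec:constant} and Lipschitz weights in \S\ref{sec:weights}. In \S\ref{sec:global} we pass to gauges that are modeled on $\fn_1$ at a variable scale.

\subsection{The constant weight}\label{sec:constant}
Here $l=0$, and $e=(1,0)\in\R\times\R^m$. The following lemma is a variant of the constructions in \cite{Wu,RV}. We give a proof because we need precise boundary values.

\begin{lem}\label{lem:cell}
There is a bi-Lipschitz homeomorphism $G:(\R^{1+m},d_1)\to(\R^{1+m},|\cdot|)$ that commutes with translation by $e$ and is the identity on $\{v\in\Z\}\cup\{|\xi|\ge1\}$.
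\end{lem}

\begin{proof}
Put $q=2^{12}$, $A(v,\xi)=(v/q^2,\xi/q)$ and $T=\{|\xi|\le1\}$. Define the \emph{diamonds}
\[\Delta_j=je+\{(v,\xi):|\xi|\le\tfrac12\min(v,1-v)\},\qquad j\in\Z,\]
and let $\Omega$ be their union. We first construct a Euclidean bi-Lipschitz homeomorphism $P$ of $\R^{1+m}$ such that
\begin{itemize}
\item[(a)] $P(x+q^2e)=P(x)+e$, and $P=A$ on $\{v\in q^2\Z\}\cup\{|\xi|\ge q\}$;
\item[(b)] $P(T)\subset T$, $P(\Omega)\subset\Omega$, and $P$ is a similarity of ratio $1/q$ on each $\Delta_j$;
\item[(c)] if $x\in T$ and $P(x)\notin\Omega$, then $P|_T$ is a similarity of ratio $1/q$ near $x$.
\end{itemize}

\emph{Step 1: a lattice path.} The square $[0,\frac1{32}]^2$ in the $(\xi_1,\xi_2)$-plane contains $129^2>4q$ points of $q^{-1}\Z^2$. It therefore contains a simple lattice path $\beta$ with $4(q-1)$ steps starting at $0$. Define a path $\gamma$ starting at $0$ as follows. Take $3q/8$ steps equal to $e/q$. Then repeat $q/8$ times the sequence consisting of the steps of $\beta$, a step $e/q$, the steps of $\beta$ traversed backwards, and a step $e/q$. Finish with $3q/8$ steps $e/q$. The result is a simple path from $0$ to $e$ with exactly $q^2$ steps of length $1/q$, along which $v$ does not decrease. Parametrize it by $[0,q^2]$ at constant speed. The middle interval $J=[3q/8,q^2-3q/8]$ is mapped into the convex set $R'$, where
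\[R'=\{\tfrac38\le v\le\tfrac58,\ |\xi|\le\tfrac1{16}\}\ \subset\ R=\{\tfrac14\le v\le\tfrac34,\ |\xi|\le\tfrac18\}\ \subset\ \Delta_0 .\]

\emph{Step 2: the map $P$.} Let $h:[0,q^2]\to[0,1]$ be the increasing homeomorphism that is affine on $J$ and has slope $1/q$ off $J$. Extend it by $h(v+q^2)=h(v)+1$. Let $\tau=\tau(\xi)\in[0,1]$ be Lipschitz, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge q$. Then
\[P_0(v,\xi)=\big((1-\tau)h(v)+\tau v/q^2,\ \xi/q\big)\]
is a bi-Lipschitz homeomorphism satisfying (a).

For $t\in[0,1]$ the polygonal arc $\gamma_t=(1-t)he+t\gamma$ is simple, because its $v$-coordinate is strictly increasing when $t<1$. Moreover $\gamma_t(J)\subset R'$. For each $j$ with $[j,j+1]\subset J$, choose rotations $O_{j,t}$, continuous in $t$, such that $O_{j,0}=\id$ and $O_{j,t}e$ is the direction of $\gamma_t$ on $[j,j+1]$. Let $Y$ be the union of $\R^{1+m}\setminus\operatorname{int}R$ and the sets $P_0(\Delta_j)$, $0\le j<q^2$. For $s\in(0,1]$ define $\phi_{s,t}:Y\to\R^{1+m}$ by
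\[\phi_{s,t}(P_0(v,\xi))=\gamma_t(v)+\frac sq\,O_{j,t}(0,\xi)\qquad\text{if }(v,\xi)\in\Delta_j\text{ and }[j,j+1]\subset J,\]
and as the identity on the rest of $Y$. Then $\phi_{1,0}$ is the inclusion. The diamonds that move stay within $1/q$ of $R'$, and so away from $\partial R$. Since the chain of diamonds in $Y$ is quasiconvex, $\phi_{s,t}$ depends continuously on $(s,t)$ in the Lipschitz seminorm.

The map $\phi_{s,t}$ is affine and injective on each diamond, and a diamond is a cone near each tip. So $\phi_{s,t}$ is bi-Lipschitz provided that the image diamonds meet only at the common tips of consecutive ones. This is clear for $t=0$. It holds for $t=1$, because the axes are then distinct lattice edges and the half-angles at the tips are less than $\pi/4$. By compactness it also holds for all $t$ if $s=s_0$ is small enough; note that the unmoved diamonds meet the slab $\frac38\le v\le\frac58$ only at the two ends of $\gamma_t(J)$. Apply Lemma \ref{lem:isotopy} as $(s,t)$ runs through the segments $(1,0)\to(s_0,0)\to(s_0,1)\to(1,1)$. We obtain a bi-Lipschitz homeomorphism that extends $\phi_{1,1}$ and is the identity outside $R$. Let $\Theta$ be the map that repeats it in each $R+ie$, $i\in\Z$, and put $P=\Theta\circ P_0$.

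Properties (a) and (b) hold by construction. If $x=(v,\xi)\in T$ and $P(x)\notin\Omega$, then $P_0(x)=(h(v),\xi/q)$ is not in $R+\Z e$. Thus $\dist(h(v),\Z)<\frac14$, which gives (c).

\emph{Step 3: iteration.} For almost every $x\in T$ we have $DP^k(x)=DP(P^{k-1}x)\cdots DP(x)$. By (b) and (c), the factor $DP(P^ix)$ is a similarity of ratio $1/q$ unless $P^ix\notin\Omega$ and $P^{i+1}x\in\Omega$. This happens for at most one $i$. Hence, uniformly in $k$,
\begin{equation}\label{eq:Pk}
|DP^k(x)V|\simeq q^{-k}|V|\qquad\text{for almost every }x\in T\text{ and all }V .
\end{equation}
Call the sets $A^k(T\cap\{j\le v\le j+1\})$ the $k$-cells, and put $G_k=P^kA^{-k}$. Then $G_{k+1}=G_k\circ\Psi_k$ with $\Psi_k=A^kPA^{-k-1}$. By (a), the homeomorphism $\Psi_k$ is the identity off the interiors of the $k$-cells, so it preserves each $k$-cell. Consequently $G_i(C)=G_k(C)$ for every $k$-cell $C$ and all $i\ge k$, while $\diam G_k(C)\lesssim q^{-k}$ by \eqref{eq:Pk}. It follows that $G_k$ converges uniformly to a continuous map $G$, with $G=G_k$ on $\{|\xi|\ge q^{-k}\}$ and $G(C)\subset G_k(C)$.

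Given two distinct points, for large $k$ each lies either in $\{|\xi|>q^{-k}\}$ or in a $k$-cell, and if both lie in $k$-cells then these cells are disjoint. Hence $G$ is injective. Since $G-\id$ is bounded, $G$ is a homeomorphism by invariance of domain. It has the required periodicity and boundary values.

\emph{Step 4: the estimates.} Off the axis $\{\xi=0\}$, the map $G$ is locally bi-Lipschitz. On $\{q^{-k-1}<|\xi|<q^{-k}\}$ it equals $P^k\Psi_0A^{-k}$, so \eqref{eq:Pk} gives, almost everywhere on this set,
\[|DG(x)V|\simeq q^{-k}|A^{-k}V|\simeq q^k|dv(V)|+|d\xi(V)|\simeq\fn_1(x,V).\]
Thus, off the axis, $G$ is locally bi-Lipschitz from $d_1$ to $|\cdot|$ with a uniform constant.

If $|v-v'|\le q^{-2k}$, then $(v,0)$ and $(v',0)$ lie in equal or adjacent $k$-cells. This and the boundedness of $G-\id$ give
\begin{equation}\label{eq:holder}
|G(v,0)-G(v',0)|\lesssim|v-v'|+|v-v'|^{1/2}.
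\end{equation}
A path of $\fn_1$-length $\ell$ between these points stays in $\{|\xi|\le\ell\}$, so $|v-v'|\le\min(\ell,\ell^2)$. Hence $G$ is $d_1$-Lipschitz on the axis. Splitting an arbitrary path at its first and last points on the axis, we see that $G$ is $d_1$-Lipschitz everywhere.

By \eqref{eq:holder} and since $m\ge2$, the image $\Gamma$ of the axis has locally finite $\mathcal H^m$ measure. By Eilenberg's inequality \cite[Theorem 7.7]{Mattila}, almost every line of a given direction in $\R^{1+m}$ meets such a set in a locally finite set. Along these lines $G^{-1}$ is Lipschitz into $d_1$ with a uniform constant. By continuity, $G^{-1}$ is Lipschitz.
\end{proof}

\begin{cor}\label{cor:grushin}
Let $\fg=|d\xi|+|dv|/|\xi|$ on $\R\times\R^2$. Then $(\R^3,d_\fg)$ embeds into $\R^3$.
\end{cor}

\begin{proof}
Near the origin $\fg\simeq\fn_1$, so a neighborhood of the origin embeds. The map $(v,\xi)\mapsto(\lambda^2v,\lambda\xi)$ multiplies $d_\fg$ by $\lambda$, so all compact sets embed with the same constant. Apply the Arzel\`a--Ascoli theorem.
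\end{proof}

\subsection{Lipschitz weights}\label{sec:weights}
We begin with the case $l=0$.

\begin{prop}\label{prop:weight}
To each bounded $\frac14$-Lipschitz function $a=a(v)\ge0$ on $\R$ one can assign a homeomorphism $T_a$ of $\R^{1+m}$ so that the following hold, with constants independent of the weights.
\begin{enumerate}
\item $T_a$ is bi-Lipschitz from $d_a$ to the Euclidean metric.
\item $|T_a(x)-T_b(x)|\lesssim\|a-b\|_\infty$ for all $x$.
\item Suppose that $a,b\le\e$. If $|\xi|\ge\e$, or if $a=b$ on $[v-\e,v+\e]$, then $T_a(v,\xi)=T_b(v,\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a closed dyadic interval $I$ put $Q_I=I\times\{|\xi|\le|I|\}$, and let $Q=Q_{[0,1]}$. Let $G^0$ and $G^1$ be equal on $Q$ to $G(x)$ and $\frac12G(2x)$ respectively, and to the identity elsewhere. Both are bi-Lipschitz from $(Q,d_1)$ onto $(Q,|\cdot|)$ and fix $\partial Q$ pointwise. Hence $H=G^1\circ(G^0)^{-1}$ is a Euclidean bi-Lipschitz homeomorphism supported in $Q$.

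We join $H$ to the identity by Alexander's trick \cite{Alexander}: put $H_s(x)=sH(x/s)$ for $0<s\le1$, and $H_0=\id$. These maps are uniformly bi-Lipschitz and are supported in $sQ\subset Q$. Since $H-\id$ is Lipschitz with bounded support, $H_s(x)=x+s(H-\id)(x/s)$ is Lipschitz in $s$, uniformly in $x$. Put $G^s=H_s\circ G^0$, and let $G_I^s$ be the conjugate of $G^s$ by the scaling and translation taking $Q$ to $Q_I$. Then:
\begin{itemize}
\item[(i)] $G^s_I$ is supported in $Q_I$, and on $Q_I$ it is uniformly bi-Lipschitz from $d_{|I|}$ to $|\cdot|$;
\item[(ii)] $|G_I^s-G_I^{s'}|\lesssim|I|\,|s-s'|$;
\item[(iii)] if $J$ is a child of $I$, then $G_I^1=G_J^0$ on $J\times\R^m$.
\end{itemize}

Given $a$, define
\[\mu_I=|I|^{-1}\max_Ia\qquad\text{and}\qquad s_I=\min\{1,\max\{0,3-2\mu_I\}\}.\]
For a child $J$ of $I$ we have
\begin{equation}\label{eq:child}
2\mu_I-\tfrac14\le\mu_J\le2\mu_I .
\end{equation}
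Let $\mathcal W(a)$ be the family of maximal dyadic intervals with $\mu_I>1$. For these intervals $\mu_I\le2$ by \eqref{eq:child}, so $\frac34|I|\le a\le2|I|$ on $I$. They form a locally finite cover of $\{a>0\}$ and have disjoint interiors. Define $T_a=G_I^{s_I}$ on $Q_I$ for $I\in\mathcal W(a)$, and $T_a=\id$ elsewhere. Both $T_a$ and its inverse move $(v,\xi)$ by at most $4a(v)$, so $T_a$ is a homeomorphism. Property (3) holds because $|I|<\|a\|_\infty$ whenever $\mu_I>1$.

To prove (1), let $U$ be the union of the interiors of the sets $Q_I$, $I\in\mathcal W(a)$. By (i), $T_a$ is locally bi-Lipschitz on $U$ with a uniform constant. At a point outside $U$, either $a(v)\le2|\xi|$ or $v$ is a dyadic rational. Along any path, $v'=0$ almost everywhere on the set where $v$ is a dyadic rational. So $\fn_a\simeq\fn_0$ outside $U$, and Lemma \ref{lem:glue} applies to $T_a$ and to its inverse.

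To prove (2), put $a_t=(1-t)a+tb$ and fix $x=(v,\xi)$. By continuity we may assume that $v$ is not a dyadic rational. If $a(v)=b(v)=0$ there is nothing to prove. Otherwise $a_t(v)$ can vanish only at $t=0$ or $t=1$, and at such a zero $t\mapsto T_{a_t}(x)$ is continuous by the displacement bound. So it suffices to show that this function is $C\|a-b\|_\infty$-Lipschitz near each $t_0$ with $a_{t_0}(v)>0$.

Let $J\in\mathcal W(a_{t_0})$ contain $v$, and let $I$ be its parent. For $t$ near $t_0$, the numbers associated with $a_t$ satisfy $\mu_J>1$ and $\mu_I<\frac74$. By \eqref{eq:child}, all strict ancestors of $I$ then have $\mu<1$. We claim that
\begin{equation}\label{eq:switch}
T_{a_t}(x)=G_J^{s_J}(x)+G_I^{s_I}(x)-G_I^1(x).
\end{equation}
If $\mu_I\le1$, then $J\in\mathcal W(a_t)$ and $s_I=1$, so \eqref{eq:switch} holds. If $\mu_I>1$, then $I\in\mathcal W(a_t)$ and $s_J=0$ by \eqref{eq:child}, so \eqref{eq:switch} follows from (iii). Finally, $|I|s_I$ and $|J|s_J$ are $2\|a-b\|_\infty$-Lipschitz functions of $t$, and (ii) completes the proof.
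\end{proof}

We return to general $l$.

\begin{cor}\label{cor:replace}
Let $\Lambda\ge1$, and let $a,b:\R^N\to[0,1]$ be $\Lambda$-Lipschitz functions that agree outside $\frac14\bB$. Then there is a $C(\Lambda,N)$-bi-Lipschitz homeomorphism $(\R^N,d_b)\to(\R^N,d_a)$ that is the identity outside $\frac12\bB$.
\end{cor}

\begin{proof}
Put $\e=(16\Lambda)^{-1}$. Since $|a(u,v,\xi)-a(u,v,0)|\le\Lambda|\xi|$, replacing $a$ by $\e a(u,v,0)$ changes $\fn_a$ by a factor controlled by $\Lambda$. Make this replacement for $a$ and for $b$. Write $a_u=a(u,\cdot)$ and define $S_a(u,x)=(u,T_{a_u}(x))$ for $x=(v,\xi)$. By Proposition \ref{prop:weight},
\[|S_a(u_0,x_0)-S_a(u_1,x_1)|\simeq|u_0-u_1|+d_{a_{u_0}}(x_0,x_1).\]
The right side is clearly at least $d_a((u_0,x_0),(u_1,x_1))$. Conversely, let $(u(t),v(t),\xi(t))$ join these points and have $\fn_a$-length $\ell>0$. Choose $\xi^*$ with $|\xi^*-\xi(0)|=\ell$ and $|\xi^*|=|\xi(0)|+\ell$. Then $|\xi^*|\ge\max\{\ell,|\xi(t)|\}$ and $a(u_0,v(t))\le a(u(t),v(t))+\ell$. Hence the path $(v(t),\xi^*)$ has $\fn_{a_{u_0}}$-length at most $2\ell$. Joining its ends to $x_0$ and $x_1$ with $v$ fixed, we get $d_{a_{u_0}}(x_0,x_1)\le5\ell$.

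Thus $S_a$ is a bi-Lipschitz homeomorphism from $d_a$ to the Euclidean metric, and likewise for $b$. By Proposition \ref{prop:weight}(3), $S_a=S_b$ wherever $|\xi|\ge\e$ or $|(u,v)|\ge\frac14+\e$. So $S_a^{-1}\circ S_b$ is the required map.
\end{proof}

\subsection{From local models to a global map}\label{sec:global}
All our embeddings come from the next proposition.

\begin{prop}\label{prop:global}
Let $\fm,\fm'$ be gauges on $\R^N$, and write $d=d_\fm$. Let $\Sigma\subset\R^N$, $r:\R^N\to[0,\infty)$ and $\Lambda\ge1$ satisfy the following conditions.
\begin{itemize}
\item[(H1)] $\Lip((\R^N,d),\R^N)\le\Lambda$, and $r$ is $\Lambda$-Lipschitz for $d$.
\item[(H2)] $\fm\le\fm'\le\Lambda\big(1+r/d(\cdot,\Sigma)\big)\fm$.
\item[(H3)] For every $x\in\Sigma$ with $r(x)>0$ there is a Euclidean bi-Lipschitz map $\phi_x:\bB\to\R^N$ with $\phi_x(0)=x$ such that $\phi_x^*\fm\simeq r(x)\fn_0$ and $\phi_x^*\fm'\simeq r(x)\fn_1$, both comparisons holding with constant $\Lambda$.
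\end{itemize}
Then there is a $C(\Lambda,N)$-bi-Lipschitz homeomorphism $(\R^N,d_{\fm'})\to(\R^N,d)$.
\end{prop}

\begin{proof}
Constants depend on $\Lambda$ and $N$, and $B(x,\rho)$ denotes an open $d$-ball. Replace $r$ by $r/\Lambda$ and $\phi_x(y)$ by $\phi_x(\e y)$ for a small $\e=\e(\Lambda)$. The hypotheses persist with a larger $\Lambda$, and now $r$ is $1$-Lipschitz and $\phi_x(\bB)\subset B(x,r(x)/2)$. A path from $x$ that leaves $\phi_x(\frac14\bB)$ has $\fm$-length $\gtrsim r(x)$. Hence $B(x,10\delta r(x))\subset\phi_x(\frac14\bB)$ for some $\delta=\delta(\Lambda)\in(0,\frac1{10})$.

Choose a maximal family of points $x_i\in\Sigma$ with $r_i:=r(x_i)>0$ for which the balls $B(x_i,\delta r_i)$ are disjoint. Every $x\in\Sigma$ with $r(x)>0$ then lies in some $B(x_i,3\delta r_i)$. Write $\phi_i=\phi_{x_i}$ and $U_i=\phi_i(\bB)$. If $U_i$ meets $U_{i'}$, then $r_i/3\le r_{i'}\le3r_i$. The metric $d$ is doubling by (H1), so each $U_i$ meets a bounded number of the others. We may therefore color the indices with $K\lesssim1$ colors so that sets $U_i$ of the same color are disjoint.

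Let $\psi_i:\R^N\to[0,1]$ be $(\delta r_i)^{-1}$-Lipschitz for $d$, equal to $1$ on $B(x_i,5\delta r_i)$ and to $0$ off $B(x_i,6\delta r_i)$. For $0\le j\le K$ define
\[\lambda_j=\max\big(\{0\}\cup\{\psi_i:i\text{ has color at most }j\}\big)\qquad\text{and}\qquad\fm_j=\fm+\lambda_j\fm'.\]
Each $\fm_j$ is a gauge, and $\fm_0=\fm$. Moreover $\fm_K\simeq\fm'$. Indeed, where $d(y,\Sigma)\ge\delta r(y)$ we have $\fm\simeq\fm'$ by (H2). If instead $d(y,x)<\delta r(y)$ for some $x\in\Sigma$, then $r(x)\geq(1-\delta)r(y)>0$, so $x\in B(x_i,3\delta r_i)$ for some $i$. Then $r(y)\le2r_i$, whence $y\in B(x_i,5\delta r_i)$ and $\lambda_K(y)=1$.

It remains to show that $d_{\fm_j}$ and $d_{\fm_{j-1}}$ are related by a bi-Lipschitz homeomorphism. Let $i$ have color $j$. The function $\lambda_{j-1}\circ\phi_i$ is Lipschitz on $\bB$ with a uniform constant, because neighboring radii are comparable. Extend it to a function $a:\R^N\to[0,1]$ with the same constant. Let $b=\max(a,\psi_i\circ\phi_i)$, where $\psi_i\circ\phi_i$ is extended by zero. Then $b=a$ outside $\frac14\bB$ and $b=\lambda_j\circ\phi_i$ on $\bB$. By (H3),
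\[\phi_i^*\fm_{j-1}\simeq r_i\fn_a\qquad\text{and}\qquad\phi_i^*\fm_j\simeq r_i\fn_b .\]
Let $F_i$ be the map given by Corollary \ref{cor:replace}. Define $F=\phi_i\circ F_i\circ\phi_i^{-1}$ on each $U_i$ of color $j$, and $F=\id$ off the union $U$ of these sets. The family $(U_i)$ is locally finite in $\{r>0\}$, and $d(F^{\pm1}(y),y)\le2r(y)$ for all $y$. So $F$ is a homeomorphism. On $U$ it is locally bi-Lipschitz from $d_{\fm_j}$ to $d_{\fm_{j-1}}$ with a uniform constant, and off $U$ the two gauges agree. Apply Lemma \ref{lem:glue} to $F$ and $F^{-1}$.
\end{proof}

\section{Curves, surfaces and submanifolds of class $C^{1,1}$}\label{sec:C11}

In this section we prove Theorem \ref{thm:higher}(1). It contains Theorem \ref{thm:main}, since a $3$-form vanishes on a manifold of dimension at most $2$ and $\bH=\R^3\subset\R^4$.

\subsection{Flow boxes}
We need a quantitative form of the Frobenius theorem for Lipschitz forms; compare \cite{Simic}. For surfaces it amounts to the foliation by horizontal curves used in \cite{CP,BV,CLVZ}.

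\begin{lem}\label{lem:frobenius}
Let $\alpha$ be a $\frac1{10}$-Lipschitz $1$-form on the unit ball of $\R^{k-1}\times\R=\{(u,t)\}$, such that $\alpha=dt$ at the origin and $\alpha\wedge d\alpha=0$ almost everywhere. Then there is a $C(k)$-bi-Lipschitz map $\psi$ from the ball of radius $\frac14$ into the unit ball, with $\psi(0)=0$, such that $|\alpha((\psi\circ c)')|\simeq|v'|$ almost everywhere along every path $c=(u,v)$.
\end{lem}

\begin{proof}
Write $\alpha=\beta\,(dt-\sum_if_i\,du_i)$. Then $\beta\simeq1$, $|f|\le\frac19$, and $f$ is $\frac12$-Lipschitz. The hypothesis says that
\[R_{ij}(f):=\partial_jf_i+f_j\partial_tf_i-\partial_if_j-f_i\partial_tf_j=0\quad\text{almost everywhere.}\]
For $|(u,v)|<\frac14$ let $H(s,u,v)$ solve $\partial_sH=u\cdot f(su,H)$ with $H(0,u,v)=v$. Put $h(u,v)=H(1,u,v)$. By Gronwall's inequality, the difference quotients of $h$ in $v$ lie in $[\frac12,2]$.

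We claim that $\partial_{u_j}h=f_j(u,h)$. Let $f^\eta$ be the mollification of $f$ at scale $\eta$ and let $H^\eta$ be the corresponding solution. Since $f$ is Lipschitz, $f_j^\eta(\partial_tf_i)^\eta-(f_j\partial_tf_i)^\eta=O(\eta)$ uniformly, and so $R_{ij}(f^\eta)=O(\eta)$. The function $e_j=\partial_{u_j}H^\eta-sf_j^\eta(su,H^\eta)$ vanishes at $s=0$ and satisfies
\[\partial_se_j=(u\cdot\partial_tf^\eta)\,e_j+s\sum_iu_iR_{ij}(f^\eta).\]
Hence $e_j=O(\eta)$. Taking $s=1$ and letting $\eta\to0$ proves the claim.

It follows that $\psi(u,v)=(u,h(u,v))$ is bi-Lipschitz. At a time when $c$ and $\psi\circ c$ are both differentiable, split the increment of $h$ into an increment in $u$ followed by an increment in $v$. This gives $\frac12|v'|\le|(h\circ c)'-f\cdot u'|\le2|v'|$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}(1)}
Regard $M$ as a $C^{1,1}$ submanifold of $\R^N$, and let $\iota:M\to\bH^n$ be the original inclusion. Fix a compact set $E\subset M$. Constants may depend on $M$, $\iota$ and $E$. We use Section \ref{sec:grushin} with $l=k-1$ and $m=N-k\ge2$.

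Let $\chi:M\to[0,1]$ be Lipschitz, compactly supported and equal to $1$ on $E$, and put $\omega=\chi\,\iota^*\theta$. We view $\omega_p$ as a linear functional on $\R^N$ that vanishes on the normal space at $p$. Then $p\mapsto\omega_p$ is Lipschitz, and $\omega\wedge d\omega=\chi^2\iota^*(\theta\wedge d\theta)=0$ almost everywhere on $M$. For $p,q\in E$, Taylor's formula gives $\theta_{\iota(p)}(\iota(q)-\iota(p))=\omega_p(q-p)+O(|p-q|^2)$. So by \eqref{eq:dK},
\begin{equation}\label{eq:D}
d_K(\iota(p),\iota(q))\simeq D(p,q):=|p-q|+|\omega_p(q-p)|^{1/2}.
\end{equation}

\emph{Step 1: the gauge.} Let $\Sigma$ be a relatively compact open subset of $M$ containing $\supp\chi$. A $C^{1,1}$ submanifold locally has positive reach (see \cite[\S4]{Federer}). Thus, for small $\tau$, the map $(p,\nu)\mapsto p+\nu$ is a bi-Lipschitz homeomorphism from $\{(p,\nu):p\in\Sigma,\ \nu\perp T_pM,\ |\nu|<\tau\}$ onto an open set $W\subset\R^N$, and $\dist(p+\nu,\Sigma)=|\nu|$. Put $\fm(x,V)=|V|$. Define $\fm'=\fm$ off $W$, and on $W$ define
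\[\fm'(p+\nu,V)=|V|+\frac{|\omega_p(V)|}{|\nu|}.\]
If $c=p+\nu$ is a path in $W$, then differentiating $\omega_p(\nu)=0$ gives $|\omega_p(\nu')|\lesssim|p'||\nu|$. Therefore
\begin{equation}\label{eq:tube}
\fm'(c,c')\simeq|p'|+|\nu'|+\frac{|\omega_p(p')|}{|\nu|}\quad\text{almost everywhere.}
\end{equation}
Near each point of $\supp\chi$ there is an orthonormal normal frame $\nu_1,\dots,\nu_m$ with uniformly bounded Lipschitz constant. Moving first in a normal direction, we see from \eqref{eq:tube} that $d_{\fm'}(x,y)\lesssim|x-y|^{1/2}$ near such a point. Near any other point of $\R^N$, $\fm'$ is bounded by a multiple of $\fm$. So $\fm'$ is a gauge.

\emph{Step 2: $d_{\fm'}\simeq D$ on $E$.} By compactness it suffices to consider nearby points $p,q\in E$ and short paths. The image of a segment in a graph chart is a path $p(t)$, $t\in[0,1]$, from $p$ to $q$ in $\Sigma$, with $p'(t)=q-p+O(|p-q|^2)$. Thus $|\omega_{p(t)}(p'(t))|\lesssim D^2$, where $D=D(p,q)$. Travel from $p$ to $p+D\nu_1(p)$, then along $p(t)+D\nu_1(p(t))$, and then straight to $q$. By \eqref{eq:tube}, this path has $\fm'$-length $\lesssim D$.

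Conversely, a path from $p$ to $q$ of small $\fm'$-length $\ell$ stays in $W$. Write it as $p(t)+\nu(t)$. Then $|\nu(t)|\le\ell$ and $\int|p'|\lesssim\ell$, so by \eqref{eq:tube}
\[|\omega_p(q-p)|\le\int|\omega_{p(t)}(p')|+C\int|p(t)-p||p'|\lesssim\ell^2 .\]
Hence $D\lesssim\ell$.

\emph{Step 3: the hypotheses of Proposition \ref{prop:global}.} Let $r\ge0$ be a Lipschitz function on $\R^N$ with $r(p)=|\omega_p|$ on $M$. Then (H1) is clear, and (H2) follows from $|\omega_p|\le r(p+\nu)+C|\nu|$.

To check (H3), fix $p_0\in\Sigma$ with $r_0=r(p_0)>0$. Choose orthonormal coordinates $(u,t)$ on $T_{p_0}M$ in which $\omega_{p_0}=r_0\,dt$. Let $g_0$ parametrize $M$ near $p_0$ as a graph over $T_{p_0}M$, with $g_0(0)=p_0$, and put $g(y)=g_0(\e r_0y)$ for $|y|<1$. The form $\alpha=(\e r_0^2)^{-1}g^*\omega$ equals $dt$ at the origin and is $C\e$-Lipschitz. If $\e$ is small, independently of $p_0$, then Lemma \ref{lem:frobenius} provides a map $\psi$, and
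\[\phi(u,v,\xi)=p+\e r_0\sum_{j=1}^m\xi_j\nu_j(p),\qquad p=g(\psi(u/4,v/4)),\]
is a bi-Lipschitz map of $\bB$ into $W$ with $\phi^*\fm\simeq r_0\fn_0$. Along the image of a path in $\bB$ we have $|\omega_p(p')|\simeq r_0^2|v'|$ and $|\nu|\simeq r_0|\xi|$. So $\phi^*\fm'\simeq r_0\fn_1$ by \eqref{eq:tube}.

By Proposition \ref{prop:global}, the space $(\R^N,d_{\fm'})$ is bi-Lipschitz homeomorphic to Euclidean $\R^N$. Step 2 and \eqref{eq:D} complete the proof. \qed

\section{$C^2$ surfaces and algebraic surfaces}\label{sec:uniform}

The constants of Section \ref{sec:C11} deteriorate when different sheets of a surface come close together. To avoid this, we build a gauge on $\bH\times\R=\R^4$ directly from $d_K$. Its properties are collected in \S\ref{sec:ambient}. Theorems \ref{thm:C2} and \ref{thm:alg} follow in \S\ref{sec:C2} and \S\ref{sec:alg}. In this section constants are universal unless indicated, and balls and distances in $\bH$ refer to $d_K$.

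\subsection{Adding one surface at a time}\label{sec:ambient}
For a nonempty closed set $A\subset\bH$ and $(p,s)\in\bH\times\R$, put
\[\rho_A(p,s)=\big(\dist(p,A)^4+s^4\big)^{1/4}\qquad\text{and}\qquad\fh_A=|dw|+|ds|+\frac{|\theta|}{\rho_A},\]
and let $D_A=d_{\fh_A}$. Horizontal paths show that
\begin{equation}\label{eq:DA}
D_A((p,s),(q,s'))\lesssim d_K(p,q)+|s-s'|,
\end{equation}
so $\fh_A$ is a gauge. The construction is invariant under left translations and rotations, and is homogeneous of degree one under $(p,s)\mapsto(\delta_\lambda p,\lambda s)$. Define
\[\mathcal L(A)=\Lip((\bH\times\R,D_A),\R^4).\]

\begin{lem}\label{lem:rho}
The function $\rho_A$ is Lipschitz for $D_A$ with a universal constant, and $D_A\simeq d_K$ on $A\times\{0\}$. In particular, $\Lip(A,\R^4)\lesssim\mathcal L(A)$.
\end{lem}

\begin{proof}
The function $\rho_{\{0\}}$ is smooth off the origin and homogeneous of degree one. So its derivatives along $X_1,X_2,\partial_s$ are bounded, and $|\partial_z\rho_{\{0\}}|\lesssim1/\rho_{\{0\}}$. By left invariance, for each $p\in A$ we get $|d\rho_{\{p\}}|\lesssim\fh_{\{p\}}\le\fh_A$ away from $(p,0)$. Thus the functions $\rho_{\{p\}}$, $p\in A$, are uniformly $D_A$-Lipschitz, and so is their infimum $\rho_A$. Also $d_K(p,q)=\rho_{\{p\}}(q,0)-\rho_{\{p\}}(p,0)\lesssim D_A((p,0),(q,0))$ for $p\in A$. The reverse inequality is \eqref{eq:DA}.
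\end{proof}

We shall use the coordinates $(x,y,t)$ on $\bH$, where $t=z-\frac12xy$. In these coordinates
\[\theta=dt+y\,dx,\qquad X_1=\partial_x-y\partial_t,\qquad X_2=\partial_y,\qquad[X_1,X_2]=\partial_t .\]
Given a $C^1$ graph $y=\varphi(x,t)$, let $h(u,v)$ solve $\partial_uh=-\varphi(u,h)$ with $h(0,v)=v$. Define a map $\phi(u,v,\xi)=(x,y,t,s)$ by
\begin{equation}\label{eq:chart}
\phi(u,v,\xi)=\big(u,\ \varphi(u,h)+\xi_1,\ h,\ \xi_2\big).\qquad\text{Then}\qquad\phi^*\theta=\partial_vh\,dv+\xi_1\,du .
\end{equation}

\begin{lem}\label{lem:base}
If $A=\{y=\varphi(x)\}$ with $\varphi\in C^1(\R)$ and $|\varphi'|\le1$, then $\mathcal L(A)\lesssim1$.
\end{lem}

\begin{proof}
In this case $\partial_vh=1$, and \eqref{eq:chart} is a diffeomorphism of $\R^4$. Since $A$ is a union of vertical lines, $\dist((w,z),A)$ is the planar distance from $w$ to the graph of $\varphi$. So $\rho_A\circ\phi\simeq|\xi|$, and
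\[\phi^*\fh_A\simeq|du|+|d\xi|+\frac{|dv+\xi_1du|}{|\xi|}\simeq|du|+\fg .\]
The claim follows from Corollary \ref{cor:grushin}.
\end{proof}

\begin{prop}\label{prop:add}
Let $\Lambda\ge1$, let $\mathcal L(A)\le\Lambda$, and let $S=\{f=0\}$ with $f\in C^2(\bH)$. Suppose that for every $p\in S\setminus A$, with $R=\dist(p,A)$,
\begin{equation}\label{eq:add}
\nabla_Hf(p)\ne0\qquad\text{and}\qquad\max_{i,j}\sup_{B(p,R)}|X_iX_jf|\le\frac\Lambda R\,|\nabla_Hf(p)| .
\end{equation}
Then $\mathcal L(A\cup S)\le C(\Lambda)$.
\end{prop}

\begin{proof}
We may assume $S\ne\emptyset$. We apply Proposition \ref{prop:global} with $l=1$, $m=2$, $\fm=\fh_A$, $\fm'=\fh_{A\cup S}$, $\Sigma=S\times\{0\}$ and $r=\rho_A$. Lemma \ref{lem:rho} gives (H1). Since $\rho_{A\cup S}=\min(\rho_A,\rho_S)$, we have $\fm\le\fm'\le(1+\rho_A/\rho_S)\fm$. Together with $D_A(\cdot,\Sigma)\lesssim\rho_S$, which follows from \eqref{eq:DA}, this gives (H2).

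For (H3), fix $p\in S\setminus A$ and a small universal $\e>0$. After a translation, a rotation, a dilation and multiplication of $f$ by a constant, we may assume that $p=0$, $\nabla_Hf(0)=(0,1)$ and $R=\Lambda/\e$. Then $|X_iX_jf|\lesssim\e$, and hence $|\partial_tf|\lesssim\e$, on $B(0,1/\e)$. Integrating along horizontal paths, we find that the Euclidean gradient of $f$ in the coordinates $(x,y,t)$ is $(0,1,0)+O(\e)$ on the cube $(-4,4)^3$. So in this cube $S$ is the graph $y=\varphi(x,t)$ of a $C^1$ function on $(-4,4)^2$ with $\varphi(0)=0$ and $|\nabla\varphi|\le\frac1{10}$.

The map \eqref{eq:chart} is then a uniformly bi-Lipschitz map of $\bB$ into $(-2,2)^4$, with $\partial_vh\simeq1$. On its image $\rho_A\simeq_\Lambda1$, so $\phi^*\fm\simeq_\Lambda\fn_0$. Moreover $\rho_{A\cup S}\circ\phi\simeq|\xi|$. Here the upper bound follows by moving along $X_2$. The lower bound holds because $y-\varphi(x,t)$ is Lipschitz on the cube, hence $d_K$-Lipschitz by \eqref{eq:dK}, while $A$ and the rest of $S$ are at distance $\gtrsim1$. Therefore
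\[\phi^*\fm'\simeq\fn_0+\frac{|\partial_vh\,dv+\xi_1du|}{|\xi|}\simeq\fn_1 .\]
Since $r(0,0)=R\simeq_\Lambda1$, this proves (H3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:C2}}\label{sec:C2}
Translate the given point to $0$. By Lemma \ref{lem:rho}, it suffices to find $A$ and $f$ that satisfy the hypotheses of Proposition \ref{prop:add} with a universal $\Lambda$, such that $\{f=0\}$ agrees near $0$ with a rotated and dilated copy of $M$.

\emph{Case 1.} Suppose that $T_0M$ does not contain the $z$-axis. This includes the characteristic case. Near $0$ the surface is the graph $z=F(w)$ of a $C^2$ function. Put $f=z-F(w)$. Then
\[\nabla_Hf=g(w):=(-\tfrac y2-\partial_xF,\ \tfrac x2-\partial_yF)\]
depends only on $w$, and $X_iX_jf=\partial_ig_j$. The matrix $J=Dg(0)$ is nonzero, because $\partial_xg_2-\partial_yg_1=1$. Cutting off the second order Taylor remainder of $F$ at a small scale, we may assume that $F\in C^2(\R^2)$ and $\|Dg-J\|\le\frac1{10}\|J\|$ everywhere, where $\|\cdot\|$ is the operator norm.

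Choose a unit vector $b$ with $|J^Tb|=\|J\|$. The gradient of $b\cdot g$ is everywhere within $\frac1{10}\|J\|$ of $J^Tb$. So $\Gamma=\{b\cdot g=0\}$ is, up to a rotation, an entire $C^1$ graph of slope at most $1$, and
\[|g(w)|\ge|b\cdot g(w)|\ge\tfrac9{10}\|J\|\dist(w,\Gamma).\]
Let $A=\Gamma\times\R$. Then $\mathcal L(A)\lesssim1$ by Lemma \ref{lem:base}, and \eqref{eq:add} holds with $\Lambda=2$.

\emph{Case 2.} Suppose that $T_0M$ contains the $z$-axis. After a rotation, $M$ is given near $0$ by $y=\varphi(x,t)$ with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Dilating by $\lambda$ replaces $\varphi$ by $\lambda\varphi(x/\lambda,t/\lambda^2)$, which tends to $0$ in $C^2_{\mathrm{loc}}$ as $\lambda\to\infty$. After dilating and cutting off, we may therefore assume that $\|\varphi\|_{C^2(\R^2)}\le\frac12$. Take $f=y-\varphi(x,t)$ and $A=\{y=1\}$. Then $X_2f=1$, the radii in \eqref{eq:add} are at most $2$, and $|X_iX_jf|\lesssim1$ where $|y|\le3$. So \eqref{eq:add} holds with a universal constant. \qed

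\subsection{Proof of Theorem \ref{thm:alg}}\label{sec:alg}
As in Thom's lemma from real algebraic geometry \cite{BCR}, we use a family of polynomials that is closed under differentiation. Give $x,y$ weight $1$ and $z$ weight $2$. The weighted degree of a polynomial is preserved by left translations and dilations, and is lowered by $X_1$ and $X_2$.

\begin{lem}\label{lem:harnack}
Let $Q$ be a polynomial of weighted degree at most $2d$. Suppose that none of the functions $X_{i_1}\cdots X_{i_j}Q$, $j\ge0$, takes both positive and negative values in $B(0,1)$. Then $\sup_{B(0,1)}|\nabla_HQ|\lesssim_d|Q(0)|$, and $Q(0)\ne0$ unless $Q=0$.
\end{lem}

\begin{proof}
If $Q(0)=0$, then $0$ is a local extremum of $Q$, so $X_1Q(0)=X_2Q(0)=0$. By induction, all iterated horizontal derivatives vanish at $0$. Since $X_1,X_2,[X_1,X_2]$ form a frame, $Q=0$. The polynomials in question form a closed cone in a finite-dimensional space, so the estimate follows by compactness.
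\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We may assume that $P$ is not constant. List the nonconstant polynomials of the form $X_{i_1}\cdots X_{i_j}P$, $j\ge0$, as $P_1,\dots,P_K$ in order of nondecreasing weighted degree. Then $K\le4^d$. Let $A_k$ be the union of the zero sets of $P_1,\dots,P_k$. We show by induction that $\mathcal L(A_k)$ is bounded in terms of $k$ and $d$. Since $\{P=0\}\subset A_K$, the theorem then follows from Lemma \ref{lem:rho}.

The functions $X_1P_1$ and $X_2P_1$ are constant, so $\partial_zP_1=0$ and $P_1$ is an affine function of $(x,y)$. Thus $A_1$ is a vertical plane, and Lemma \ref{lem:base} applies after a rotation.

For the inductive step we verify \eqref{eq:add} for $f=P_{k+1}$ and $A=A_k$. Let $p\notin A_k$. After a translation and a dilation, $p=0$ and $R=1$. Each iterated horizontal derivative of $f$ of positive order is either constant or has no zero in the connected set $B(0,1)$. So Lemma \ref{lem:harnack} applies to $X_1f$ and $X_2f$. These polynomials are not both zero, because $f$ is not constant. Hence \eqref{eq:add} holds with a constant depending only on $d$, and Proposition \ref{prop:add} bounds $\mathcal L(A_{k+1})$.
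\end{proof}

\section{Nonembeddability}\label{sec:non}

We prove the last two parts of Theorem \ref{thm:higher} in \S\ref{sec:tangent} and Theorem \ref{thm:sharp} in \S\ref{sec:examples}. Both proofs rest on the following standard facts. Let $\Pi_k=\R^{k-1}\times(\R,|\cdot|^{1/2})$.

\begin{lem}\label{lem:limit}
Let $Y$ be a Euclidean space or $\ell_2$.
\begin{enumerate}
\item If $E,E_j\subset\bH^n$ and $\dist(p,E_j)\to0$ for every $p\in E$, then $\Lip(E,Y)\le\liminf_j\Lip(E_j,Y)$.
\item No nonempty open subset of $\bH$ embeds into $\ell_2$.
\item No nonempty open subset of $\Pi_k$ embeds into $\R^{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), pass to a subsequence realizing the lower limit, normalize the embeddings at a base point, and take an ultralimit. An ultrapower of $\R^N$ is $\R^N$, and a separable subset of an ultrapower of $\ell_2$ is isometric to a subset of $\ell_2$.

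By dilating and taking limits in the same way, it suffices to prove (2) and (3) for the whole space. Then (2) is the theorem of \cite{CK,LN} quoted in the introduction. For (3), note that $\mathcal H^{k+1}(\Pi_k)>0$. So the image of an embedding into $\R^{k+1}$ would be a closed set of positive Lebesgue measure. Rescaling at a density point and using the Arzel\`a--Ascoli theorem, we would obtain an embedding whose image is closed and dense. This would be a homeomorphism from $\R^k$ onto $\R^{k+1}$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}(2) and (3)}\label{sec:tangent}
Translate $p$ to $0$. In both cases $\theta_0=dz$ does not vanish on $T_0M$, so $V=T_0M\cap\{z=0\}$ is a $(k-1)$-dimensional subspace of $\R^{2n}$. Near $0$, the manifold consists of the points $(a+\psi(a,z),z)$ with $a\in V$, where $\psi$ takes values in $V^\perp\subset\R^{2n}$ and $\psi(a,z)=O(|a|^2+|z|)$. Since $\lambda\psi(a/\lambda,z/\lambda^2)\to0$ as $\lambda\to\infty$, every point of $V\times\R$ is a limit of points of $\delta_\lambda U$, for any neighborhood $U$ of $0$ in $M$. By Lemma \ref{lem:limit}(1), $\Lip(V\times\R,Y)\le\Lip(U,Y)$.

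If $\theta\wedge d\theta$ does not vanish on $T_0M$, then $d\theta$ does not vanish on $V$. Choose $a,b\in V$ with $d\theta(a,b)=-1$. The map $(x,y,z)\mapsto(xa+yb,z)$ is then a bi-Lipschitz homomorphism of $\bH$ into $V\times\R$, so $U$ does not embed into $\ell_2$. Otherwise $d\theta$ vanishes on $V$. Then $V\times\R$ is bi-Lipschitz equivalent to $\Pi_k$, so $U$ does not embed into $\R^{k+1}$. \qed

\smallskip
In particular, no $C^{1,1}$ surface in $\bH$ embeds into $\R^3$. Indeed, if $\theta$ vanished on such a surface, then so would $d\theta$, whereas $d\theta$ is nonzero on every horizontal plane.

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:examples}
Let $O=\{(w,z):1<|w|<2,\ |z|<1\}\subset\bH$. For each $j$, choose a finite $1/j$-dense subset $E_j$ of $O$ whose points have distinct $w$-coordinates. By Lemma \ref{lem:limit}, $\Lip(E_j,\ell_2)\to\infty$. Choose a smooth function $F_j$, compactly supported in $\{1<|w|<2\}$, whose graph contains $E_j$. The function $F_{j,r}(w)=r^2F_j(w/r)$ is supported in $\{r<|w|<2r\}$, and its graph contains $\delta_rE_j$. For some constant $C_j$ and all $r>0$,
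\[|\nabla F_{j,r}(w)-\nabla F_{j,r}(w')|\le C_j\min\{|w-w'|,r\}.\]

For (1), choose $r_j\in(0,1)$ such that $r_{j+1}\le r_j/4$, $C_jr_j\le2^{-j}$, and $C_jt\le2^{-j}\sigma(t)$ for $0<t\le r_j$. The series $F=\sum_{j\ge1}F_{j,r_j}$ converges in $C^1$, its terms have disjoint supports, and $\nabla F$ has modulus of continuity $\sigma$. Every neighborhood of $0$ in the graph of $F$ contains $\delta_{r_j}E_j$ for all large $j$, and so does not embed into $\ell_2$.

For (2), fix $j$ with $\Lip(E_j,\ell_2)>L$ and put $\tilde F=\sum_{i\ge1}F_{j,4^{-i}}$. The series converges in $C^1$, and its terms have disjoint supports and uniformly bounded second derivatives. Thus $\tilde F\in C^{1,1}$. Every neighborhood of $0$ in its graph contains a dilate of $E_j$.

For curves, replace $O$ by $O\cap\{y=0\}$ and use functions of $x$ alone. The plane $y=0$ is bi-Lipschitz equivalent to $\Pi_2$, so Lemma \ref{lem:limit} now gives $\Lip(E_j,\R^3)\to\infty$. The rest of the argument is unchanged. \qed

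\end{document}
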